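# Emptiness is decidable for two-way nondeterministic automata with one reversal-bounded counter

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that emptiness is decidable for two-way nondeterministic finite automata with one reversal-bounded counter. This was previously known for deterministic machines and for bounded languages. Nonemptiness is NEXPTIME-complete when the reversal bound is given in unary, and PSPACE-complete for every fixed bound. The proof extends the crossing-section method for bounded-visit two-way Parikh automata to runs with unboundedly many visits.

## 1. Introduction

A two-way one-counter machine has a finite control, a two-way read-only head on a tape ${\vdash}w{\dashv}$, and a counter in $\mathbb N$, initially zero. It can increment the counter, decrement it when positive, and test it for zero. A run has *at most $r$ reversals* if it can be cut into $r+1$ pieces on each of which the counter is monotone. Nondeterministic machines with a reversal bound form the class 2NCM(1).

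### Previous results

- With two reversal-bounded counters, emptiness is undecidable even for deterministic machines (Ibarra [9]).
- With one such counter, it is decidable for deterministic machines on bounded languages, that is, subsets of $w_1^*\cdots w_k^*$ (Gurari and Ibarra [8]).
- It is decidable for deterministic machines on arbitrary inputs (Ibarra, Jiang, Tran and Wang [10]).
- It is decidable for nondeterministic machines on bounded languages (Dang, Ibarra and Sun [3]).

The general problem for 2NCM(1) has remained open. Several other questions have been shown equivalent to it [11], as recently as 2025 [7].

### New result

**Theorem 1.** *Given a two-way nondeterministic one-counter machine and a number $r$ in unary, it is decidable whether some word has an accepting run with at most $r$ reversals. This problem is NEXPTIME-complete. For every fixed $r$ it is PSPACE-complete.*

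The proofs of decidability and of both upper bounds are self-contained. The lower bounds are short reductions from results of Barros, Cadilhac and Pérez [1] and Kozen [13].

Ibarra and McQuillan [11, Section 3] proved that decidability of emptiness for 2NCM(1) is equivalent to decidability of each of the following:

- emptiness for nondeterministic checking stack automata with one reversal-bounded counter;
- membership for the two-way multihead versions of those automata.

Both problems are therefore decidable.

### Method

Filiot, Guha and Mazzocchi [6] decide emptiness for two-way Parikh automata that visit each position boundedly often. Since addition is commutative, they can replace a run by a one-way sequence of weighted crossing sections. Bounds on Parikh images then give a short witness, which is guessed on the fly.

Our machines are not bounded-visit, so we use sections of *flows*. Their number depends on the size $\Lambda$ of a given witness, but only polylogarithmically (Section 6). Their Parikh image yields membership constraints in numerical semigroups with variable generators. We show that these constraints have a solution of size polylogarithmic in $\Lambda$ (Sections 4 and 5). A smallest witness thus satisfies $\Lambda\le(\log\Lambda)^{O(1)}$, which bounds $\Lambda$.

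All implicit constants and polynomials below are absolute and effective.

## 2. Phase automata

A *phase automaton* is a two-way nondeterministic finite automaton with the following additional data.

- Each state has a *phase* in $\{1,\dots,r\}$, and no transition decreases the phase. The phase of a transition is that of its source.
- Each transition has a weight in $\mathbb N$.
- There is a system of affine equations with integer coefficients in $W_1,\dots,W_r$.

Stationary moves are allowed, and no transition moves off the tape. A *run* goes from the initial state on $\vdash$ to the final state on $\dashv$. Its *value* is $W\in\mathbb N^r$, where $W_j$ is the total weight of its transitions of phase $j$. It is *accepting* if $W$ satisfies the equations.

Numbers are written in binary. Let $N\ge\max(2,r)$ bound the length of the description. Thus there are at most $N$ states, symbols and transitions, and all numbers have absolute value at most $2^N$.

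**Theorem 2.** *If a phase automaton accepts some word, then it accepts a word $w$ by a run of value $W$ with*
$$\log_2\max(2,|w|,W_1,\dots,W_r)\le 2^{\mathrm{poly}(r)}N\log N .$$
*Nonemptiness of phase automata is in NEXPTIME, and in PSPACE for fixed $r$.*

It is essential that each phase adds to only one counter. With two counters per phase, the multiplication gadget of [6] gives undecidability.

**Theorem 2 implies the upper bounds of Theorem 1.** Inequalities can be used in the acceptance condition, because a slack variable is an extra phase with a stationary loop of weight 1.

A run with at most $r$ reversals splits into at most $2r+2$ nonempty segments, on each of which the counter is monotone and the zero test has a constant outcome. Guess the number of segments, and the direction and outcome of each.

Simulate a segment by two phases: one for all its steps except the last, and one for its last step. Allow only transitions consistent with the guess, weighted by the absolute change of the counter.

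The counter value before a phase is then a signed sum of earlier $W_j$. Require it to be zero, or at least one, according to the guessed outcome. By monotonicity, this ensures that all tests in the segment are correct. A further phase moves the head to $\dashv$. The resulting automaton has polynomial size and $O(r+1)$ phases. ∎

## 3. Three elementary lemmas

A *form* is an affine function with integer coefficients, the constant term counting as a coefficient. Its *height* is the largest absolute value of a coefficient. A form $f$ is *nonnegative* if all its coefficients are, and then $\|f\|$ is their sum. The gcd of an empty family is 0, and 0 divides only 0.

The first lemma is a weak version of the classical Frobenius bound [2].

**Lemma 3.** *Let $a_1,\dots,a_k\in\mathbb N$. If $\gcd(a_1,\dots,a_k)$ divides $Z$ and $Z\ge(\sum a_i)^2$, then $Z\in\sum\mathbb Na_i$.*

*Proof.* If all $a_i$ vanish, so does $Z$. Otherwise assume $a_1>0$, and write $Z=\sum\alpha_ia_i$ with integers $\alpha_i$ such that $0\le\alpha_i<a_1$ for $i\ge2$. The lower bound on $Z$ gives $\alpha_1\ge0$. ∎

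**Lemma 4.** *Let $h,k\ge1$ and $a\in\{0,\dots,2^h\}^k$. There are an index $i$ and vectors $u,v\in\{0,\dots,4h-1\}^k$ with $\gcd(a_i,u\cdot a,v\cdot a)=\gcd(a_1,\dots,a_k)$.*

*Proof.* We may assume that $a\neq0$ and, after dividing, that its gcd is 1. Fix $a_i\ne0$. It has at most $h$ prime factors.

Choose $u,v$ independently and uniformly. Each prime $p$ fails to divide some entry of $a$, so it divides $u\cdot a$ with probability at most $1/p+1/(4h)$. The probability of failure is therefore at most
$$\sum_{p\mid a_i}\Big(\frac1p+\frac1{4h}\Big)^2\le\sum_{p\text{ prime}}\frac1{p^2}+h\cdot\frac{2}{4h}<1.\qquad∎$$

The third lemma is a Carathéodory-type argument of the kind underlying bounds on Parikh images [12].

**Lemma 5.** *Let $d,B\ge1$, $A\in\{0,\dots,B\}^{d\times m}$ and $x\in\mathbb N^m$. There is $x'\in\mathbb N^m$ with $Ax'=Ax$ such that all but at most $d$ coordinates of $x'$ are less than $(dB)^d$.*

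*Proof.* Take the lexicographically least $x'$ with $Ax'=Ax$. Suppose that $d+1$ of its coordinates are at least $(dB)^d$. Cramer's rule gives a nonzero integer vector $z\in\ker A$, supported on these coordinates, whose entries have absolute value at most $(dB)^d$. Both $x'+z$ and $x'-z$ are nonnegative, and one is lexicographically smaller than $x'$. ∎

## 4. Compressing divisibility constraints

The next lemma shrinks a tuple while preserving its small equations and its divisibilities. It also turns large ratios into quadratic gaps, as Lemma 3 requires. The proof adapts Lipshitz's local-to-global method [15] and its refinements in [4, 14].

**Lemma 6.** *There is an integer function $\eta(s)=2^{\mathrm{poly}(s)}$ with the following property. Let $H\ge2$ and $K=H^{\eta(s)}$. For every $a\in\mathbb N^s$ there is $a'\in\{0,\dots,K\}^s$ such that:*

1. *every form of height at most $H$ that vanishes at $a$ vanishes at $a'$;*
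2. *if $a_i\mid a_j$, then $a'_i\mid a'_j$;*
3. *if $a_j\ge Ka_i$, then $a'_j\ge(a'_i)^2$.*

*Proof.* Zero coordinates can be kept zero and ignored, so assume that all $a_i\ge1$. Replacing $H$ by $H^s$, assume $H\ge s+1$. Put $\kappa=2(s+1)^2+3$.

**Step 1: a parametrisation with no small relations.** We find $n\le s$, a point $\tau\in\mathbb N^n$, a bound $B$ with $H\le B\le H^{(\kappa+3)^s}$, and nonnegative forms $F_i(t_1,\dots,t_n)$ of height at most $B$, such that $a_i=F_i(\tau)$ and
$$\text{no nonzero form of height at most }B^\kappa\text{ vanishes at }\tau.\tag{1}$$

Start with $\tau=a$, $F_i=t_i$ and $B=H$. Suppose that a form with coefficient vector $(g_0,\dots,g_n)$ violates (1). The cone $\{z\in\mathbb R_{\ge0}^{n+1}:g\cdot z=0\}$ has dimension at most $n$. It is generated by the unit vectors $e_i$ with $g_i=0$ and the vectors $|g_j|e_i+|g_i|e_j$ with $g_ig_j<0$.

By Carathéodory's theorem, $(1,\tau)$ is a nonnegative real combination of at most $n$ generators. At least one of them has a nonzero 0th coordinate, and every such generator has coefficient at most 1. Let $\tau'$ list the integer parts of the other coefficients. Then $\tau=\beta+P\tau'$, where $\beta$ and $P$ have nonnegative integer entries at most $nB^\kappa$, and $\tau'$ has fewer than $n$ coordinates.

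Substitute this into the $F_i$, and replace $B$ by $B^{\kappa+3}$. After at most $s$ rounds, (1) holds.

Order the parameters so that $1=\tau_0\le\tau_1\le\dots\le\tau_n$; they are nonzero by (1). Let $V_k$ be the rational span of $1,t_1,\dots,t_k$. The *index* of a nonzero form is the least $k$ for which it lies in $V_k$. If $F_i$ has index $k$, then
$$\tau_k\le a_i\le B^2\tau_k.\tag{2}$$

Consider the coefficient matrix with rows $F_1,\dots,F_s,1,t_1,\dots,t_n$. Its minors have absolute value at most $\Delta=B^{2s+2}$. By Cramer's rule, when a row is expressed in terms of independent rows, the coefficients are quotients of minors with a common denominator.

Let $D$ be $s!$ times the product of the absolute values of all nonzero minors. Then $D\le B^{2^{O(s)}}$.

**Step 2: implied divisibilities.** Let $U_i$ be the least rational subspace that contains $F_i$ and is closed under the rule
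$$F_j\in U_i,\quad a_j\mid a_l\quad\Longrightarrow\quad F_l\in U_i.$$
We claim that
$$U_i\cap V_{k-1}=0\quad\text{if }F_i\text{ has index }k\ge1.\tag{3}$$

Build a basis of $U_i$ by starting from $F_i$ and applying the rule. Maintain a positive integer $\mu$ such that $a_i\mid\mu a_l$ for all basis members $F_l$. At each extension it suffices to multiply $\mu$ by the common denominator used to express $F_j$ in the current basis. In the end $\mu\le\Delta^s$.

If (3) fails, Cramer's rule gives a nonzero form $G\in V_{k-1}$ of height at most $\Delta$ that is an integer combination of this basis. Hence $\mu G(\tau)=qa_i$ for an integer $q$, and $|q|\le B\Delta^{s+1}$ by (2). The form $\mu G-qF_i$ is nonzero, vanishes at $\tau$, and has height at most $B^3\Delta^{s+1}=B^\kappa$. This contradicts (1).

**Step 3: primes dividing $D$.** Write $v_p$ for the $p$-adic valuation, and $\mathbb Z_{(p)}$ for the rationals of nonnegative valuation. Call $z\in\mathbb Z_{(p)}^n$ *$p$-good* if all $F_i(z)$ are nonzero and
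$$a_i\mid a_j\quad\Longrightarrow\quad v_p(F_i(z))\le v_p(F_j(z)).$$
For example, $\tau$ is $p$-good.

Let $\delta=v_p(D)\ge1$, and choose a $p$-good point $z$ minimising $\sum_i v_p(F_i(z))$. We show that all these valuations are at most $s(\delta+1)\le2s\delta$.

Otherwise the set consisting of 0 and these valuations has consecutive members $\alpha<\alpha'$ with $\alpha'\ge\alpha+\delta+2$. Let $J=\{j:v_p(F_j(z))\ge\alpha'\}$. Regard the forms as linear functions of $\hat z=(1,z)$. By Cramer's rule there is $u\in\mathbb Q^{n+1}$, with all coordinates of valuation at least $\alpha'-\delta$, such that $F_j(u)=F_j(\hat z)$ for all $j\in J$.

Replace $\hat z$ by $\hat z-u+u/p$. The valuations indexed by $J$ decrease by exactly one. The change in each coordinate has valuation greater than $\alpha$, so the other valuations are unchanged and the 0th coordinate remains a unit. Dividing by that coordinate gives a $p$-good point with a smaller sum, a contradiction.

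Call a pair $(z,M)$ with $z\in\mathbb Z^n$ *safe* if, for every prime $p\mid M$, the point $z$ is $p$-good and $v_p(F_i(z))<v_p(M)$ for all $i$. Safety depends only on $z$ modulo $M$. The Chinese remainder theorem now gives a safe pair with $M=D^{2s+1}$.

**Step 4: fixing the coordinates one at a time.** Whenever $F_i$ has index $k\ge1$ and $F_j\in V_{k-1}\oplus U_i$, let $R_{ij}$ be the component of $F_j$ in $V_{k-1}$. Let $\mathcal G$ consist of the $F_i$ and the nonzero forms $DR_{ij}$. It has at most $2s^2$ members. They have integer coefficients and height at most $D\Delta$, and every prime factor of a nonzero coefficient divides $D$.

For $k=0,\dots,n$ we construct a safe pair $(z,M)$ with $D\mid M$ such that:

- (a) for each $G\in\mathcal G\cap V_k$, the value $G(z)$ is nonzero and all its prime factors divide $M$;
- (b) for $1\le h\le k$, we have $z_h\ge1$, and $z_h\ge F_i(z)^2$ for all $F_i\in V_{h-1}$.

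The pair from Step 3 works for $k=0$.

Given the pair for $k-1$, let $X\ge\max(M,z_1,\dots,z_{k-1},BD\Delta)$. A form in $V_{k-1}$ of height at most $D\Delta$ has absolute value less than $X^2$ at $z$. Move $z_k$ into $[X^4,X^4+M)$, keeping its residue modulo $M$. Then (b) holds, and $0<|G(z)|\le X^6$ for all $G\in\mathcal G$ of index $k$. Let $A\le X^{12s^2}$ be the product of these absolute values.

For each prime $p$ with $p\mid A$ and $p\nmid M$, we find a $p$-good point $z^{(p)}$ that agrees with $z$ in its first $k$ coordinates and satisfies $v_p(F_j(z^{(p)}))\le v_p(A)$ for all $j$. Note that $p>s$ and that all nonzero minors are units of $\mathbb Z_{(p)}$.

*Case 1: $p$ divides no $F_i(z)$ with $F_i\in V_k$.* Choose the remaining coordinates independently and uniformly in $\{0,\dots,p-1\}$. Each $F_j\notin V_k$ vanishes modulo $p$ with probability $1/p$. Since $p>s$, some choice makes all the $F_j$ units.

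*Case 2: $\varepsilon=v_p(F_i(z))>0$ for some $F_i\in V_k$.* By (a) for $k-1$, the index of $F_i$ is $k$, so $\varepsilon\le v_p(A)$. By (3), we can choose a basis of $V_n$ among the rows of the matrix, consisting of:

- $1,t_1,\dots,t_{k-1},F_i$;
- rows that complete $F_i$ to a basis of $U_i$;
- further rows.

Its determinant is a unit. We may therefore define $z^{(p)}$ by prescribing values in $\mathbb Z_{(p)}$ for the basis members. Give the first group their values at $z$, which preserves $z_1,\dots,z_k$. Give each member of the second group a value $p^\varepsilon\xi$, and each member of the third group a value $\xi$, with all the $\xi$ independent and uniform in $\{0,\dots,p-1\}$.

The nonzero coefficients of any $F_j$ in this basis are units. There are three possibilities.

- If $F_j\in U_i$, its valuation is exactly $\varepsilon$ with probability at least $1-1/p$.
- If $F_j\in(V_{k-1}\oplus U_i)\setminus U_i$, its value is congruent to $R_{ij}(z)$ modulo $p$. This is a unit by (a) for $k-1$.
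- Otherwise $F_j$ involves the third group, and its value is a unit with probability $1-1/p$.

Since $p>s$, some choice gives valuation $\varepsilon$ to all $F_j\in U_i$ and valuation 0 to all others. The closure rule for $U_i$ shows that this point is $p$-good.

Now use the Chinese remainder theorem on the coordinates after the $k$th. Keep their residues modulo $M$, and make them congruent to those of $z^{(p)}$ modulo $p^{2v_p(A)}$ for each new prime $p$. Multiply $M$ by these prime powers. The new pair is safe and satisfies (a) and (b). In the next round $X$ can be replaced by $X^{25s^2}$.

**Conclusion.** Take the final $z$ and put $a'_i=F_i(z)$. These values are positive and at most $H^{2^{\mathrm{poly}(s)}}$. Choose $\eta$ so that $K$ exceeds both this bound and $B^2$.

A form as in assertion 1, composed with $(F_1,\dots,F_s)$, has height at most $B^3$ and vanishes at $\tau$. By (1) the composition is identically zero, which proves assertion 1. Assertion 2 follows from safety and (a). Finally, if $a_j\ge Ka_i$, then (2) shows that $F_j$ has larger index than $F_i$, so (b) gives assertion 3. ∎

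## 5. Small solutions of semigroup constraints

For $1\le j\le r$, let $b_j$ be a nonnegative form in $x=(x_1,\dots,x_m)$, and let $C_j$ be a finite family of nonnegative forms. We regard the families as disjoint. Call $(x,W)\in\mathbb N^m\times\mathbb N^r$ *feasible* if
$$W_j\in b_j(x)+\sum_{c\in C_j}\mathbb N\,c(x)\qquad\text{for all }j.$$

**Proposition 7.** *Let $H\ge2$, and suppose that $\|b_j\|+\sum_{c\in C_j}\|c\|\le H$ for all $j$. Let $(x^*,W^*)$ be feasible with $\|x^*\|_1\le2^H$. Then there is a feasible $(x,W)$ with entries at most $H^{2^{\mathrm{poly}(r)}}$ such that every form of height at most $H$ that vanishes at $W^*$ vanishes at $W$.*

The point is that the exponent depends neither on $m$ nor on the number of generators.

*Proof.* Put $d=5r+1$. Replacing $H$ by $H^{r+3}$, assume $H\ge\max(8,d)$. Fix multiplicities $y_c\in\mathbb N$ with
$$W_j^*=b_j(x^*)+\sum_{c\in C_j}y_c\,c(x^*),$$
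taking $y_c=0$ whenever $c(x^*)=0$.

We will keep small multiplicities as coefficients, and replace the others by a gcd condition and a large ratio. The following operation is used twice.

**Rebalancing.** Let $T\ge H^2$ and $\|x\|_1\le2^H$. Let $I_j\subseteq C_j$ be such that $y_c\le T$ for all $c\in C_j\setminus I_j$. Put
$$\ell_j=b_j+\sum_{c\in C_j\setminus I_j}y_c\,c,\qquad \sigma_j=\sum_{c\in I_j}c.\tag{4}$$

Since $c(x)\le2^{2H}$, Lemma 4 gives $\mathbb N$-combinations $\gamma_{j1},\gamma_{j2},\gamma_{j3}$ of the forms in $I_j$, each of norm at most $8H^2$, such that
$$\gcd(\gamma_{j1}(x),\gamma_{j2}(x),\gamma_{j3}(x))=\gcd\{c(x):c\in I_j\}.$$
If $I_j$ is empty, take them to be zero.

The $5r$ forms $\ell_j,\sigma_j,\gamma_{jh}$ have norm at most $T^2$. By Lemma 5 we can change $x$, preserving their values and $\|x\|_1$, so that all but at most $d$ coordinates are less than $T^{3d}$. Call the exceptional coordinates *big*.

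We use the exponents
$$s=d+9r,\qquad E=(3d+2)\eta(s),\qquad G=E+1,\qquad F=(3d+1)G^{rd+1}.$$
All are at most $2^{\mathrm{poly}(r)}$.

**Step 1: a first gap.** Let $Y_j=\max_{c\in C_j}y_c$, where empty maxima are zero. Consider the $r+1$ disjoint intervals $(P,P^F]$ with $P=H^{2F^t}$ and $0\le t\le r$. One of them contains no $Y_j$. Fix that $P$ and put $R=P^{G^{rd+1}}$, so that $P^F=R^{3d+1}$.

Call $j$ *light* if $Y_j\le P$, and *heavy* otherwise.

Put $I_j^0=\{c\in C_j:y_c>R\}$, define $\ell_j^0,\sigma_j^0$ from these sets by (4), and let $Z_j^0=\sum_{c\in I_j^0}y_c\,c(x^*)$. Rebalance $x^*$ with these sets and $T=R$, obtaining $x'$. Then
$$W_j^*=\ell_j^0(x')+Z_j^0,\qquad Z_j^0\ge R\,\sigma_j^0(x'),\qquad Z_j^0\in\sum_{c\in I_j^0}\mathbb Z\,c(x').\tag{5}$$
The last assertion holds because $Z_j^0$ is an integer combination of the three preserved values $\gamma_{jh}(x^*)$. For heavy $j$ we also have $Z_j^0\ge R^{3d+1}$.

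**Step 2: a second gap.** For each heavy $j$ and each big coordinate $i$ of $x'$, let
$$Y_{ji}=\max\{y_c:c\in C_j\setminus I_j^0,\ x_i\text{ occurs in }c\}.$$
There are at most $rd$ such numbers. Hence for some $Q=P^{G^t}$ with $0\le t\le rd$, none of them lies in $(Q,Q^G]$. Note that $P\le Q$ and $Q^G\le R$.

For light $j$, put $I_j=\varnothing$. For heavy $j$, obtain $I_j$ from $C_j$ by removing every $c\notin I_j^0$ in which some big variable $x_i$ with $Y_{ji}\le Q$ occurs. In both cases $I_j\supseteq I_j^0$, and $y_c\le Q$ for $c\in C_j\setminus I_j$.

Define $\ell_j,\sigma_j$ from these sets by (4), and put
$$Z_j=W_j^*-\ell_j(x')=Z_j^0+\sum_{c\in I_j\setminus I_j^0}y_c\,c(x').$$
We claim that
$$Z_j\in\sum_{c\in I_j}\mathbb Z\,c(x'),\qquad Z_j\ge Q^E\sigma_j(x').\tag{6}$$

The first assertion follows from (5). For light $j$, both sides of the inequality are zero. Let $j$ be heavy, and put $\theta=Z_j/Q^G$. Since $\theta\ge Z_j^0/R$, we have $\sigma_j^0(x')\le\theta$ and $R^{3d}\le\theta$. So the constant 1 and all coordinates of $x'$ that are not big are at most $\theta$.

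Suppose that a big variable $x_i$ occurs in some member of $I_j\setminus I_j^0$. Then $Y_{ji}>Q$, and hence $Y_{ji}>Q^G$. A form $\tilde c$ attaining this maximum was not removed, since $y_{\tilde c}>Q$. Therefore
$$Z_j\ge y_{\tilde c}\,\tilde c(x')\ge Q^Gx'_i,$$
and again $x'_i\le\theta$.

It follows that $c(x')\le\|c\|\theta$ for all $c\in I_j\setminus I_j^0$. Thus $\sigma_j(x')\le(1+H)\theta\le Q\theta$, which proves (6).

**Step 3: compression.** Rebalance $x'$ with the sets $I_j$ and $T=Q$, obtaining $x''$ and new forms $\gamma_{jh}$. By (6) we can write
$$Z_j=\pm u_{j1}\pm u_{j2}\pm u_{j3},\tag{7}$$
where $u_{jh}$ is a nonnegative multiple of $\gamma_{jh}(x'')$.

Fix the coordinates of $x''$ that are not big as constants. The forms $\ell_j,\sigma_j,\gamma_{jh}$ then have at most $d$ variables and height at most $Q^{3d+2}$.

Apply Lemma 6 with this height bound to the tuple consisting of the big coordinates of $x''$ and the numbers
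$$W_j^*,\quad Z_j,\quad \sigma_j(x''),\quad \gamma_{jh}(x''),\quad u_{jh}\qquad(j\le r,\ h\le3).$$
Padded with zeros, this tuple has $s$ entries, so $K=Q^E$.

The lemma preserves the equations defining the entries $\sigma_j(x'')$ and $\gamma_{jh}(x'')$, the equations $W_j^*=\ell_j(x'')+Z_j$, and the equations (7). It also preserves the divisibilities $\gamma_{jh}(x'')\mid u_{jh}$, and its third assertion applies to the inequality in (6). We obtain $x,W,Z'$, with entries at most $Q^E$, such that
$$W_j=\ell_j(x)+Z'_j,\qquad Z'_j\in\sum_{c\in I_j}\mathbb Z\,c(x),\qquad Z'_j\ge\sigma_j(x)^2.$$

By Lemma 3, $(x,W)$ is feasible. Equations of height at most $H$ satisfied by $W^*$ are preserved as well. Finally, $Q^E\le R\le H^{2F^{r+1}}$, which is $H^{2^{\mathrm{poly}(r)}}$. ∎

## 6. Crossing sections for flows

Fix a phase automaton. Its *configuration graph* on $w$ has vertices $(q,i)$, where $q$ is a state and $0\le i\le|w|+1$. It has one weighted edge for each transition applicable at each position. The vertices at position $i$ form *column* $i$. Edges join equal or adjacent columns, and each column is incident with at most $2N$ edges.

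A *circulation* is a function on edges with net outflow zero at every vertex. The weight of a function $f$ on edges is $\sum_e f(e)\,\mathrm{weight}(e)$.

An *annotation* of $w$ consists of functions $f_0,\dots,f_k$ from edges to $\mathbb N$, phases $j(1),\dots,j(k)$, and a linear order on the vertices, subject to three conditions.

- **(A1)** The net outflow of $f_0$ is 1 at the initial configuration, $-1$ at the final configuration, and 0 elsewhere. The other $f_l$ are circulations.
- **(A2)** For $l\ge1$, every edge in the support of $f_l$ has phase $j(l)$ and lies in the support of $f_0$.
- **(A3)** Every noninitial vertex incident with the support of $f_0$ is entered by an edge of that support from a smaller vertex.

By (A3), the support of $f_0$ is connected. Euler's theorem then shows that, for every $y\in\mathbb N^k$, the function $f_0+\sum_l y_lf_l$ counts the edges of a run.

### 6.1 Annotations with few labels

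The next proof uses the subset-sum exchange of Eisenbrand and Shmonin [5] twice.

**Lemma 8.** *Let $\lambda\ge1$ be an integer, and suppose that $w$ has a run of value $W$ with all $W_j<2^\lambda$. Then $w$ has an annotation such that:*

1. *$f_0+\sum_l y_lf_l$ has value $W$ for some $y\in\mathbb N^k$;*
2. *$k\le2N^2\lambda$, $f_0\le2\lambda+1$, and $f_l\le1$ for $l\ge1$;*
3. *the vector $(f_1(e),\dots,f_k(e))$ takes at most $6N^2\lambda+1$ values as $e$ ranges over the edges.*

*Proof.* The run consists of at most $r\le N$ walks, each within the states of one phase, joined by single edges. Put $f_0=1$ on the joining edges. We treat each walk separately. Let $\omega<2^\lambda$ be its weight.

*The base flow.* The walk decomposes into a simple path, possibly trivial, and simple directed cycles with positive multiplicities. The intersection graph of these pieces, in which pieces sharing a vertex are adjacent, is connected. Among all such connected collections in this phase with the same path and total weight $\omega$, choose one with the fewest cycles, not counting multiplicity.

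Take a breadth-first search tree of the intersection graph, rooted at the path. We claim that each level contains at most $\lambda$ cycles.

Otherwise consider the disjoint subtrees rooted at that level, weighted with multiplicities. By the pigeonhole principle, two distinct sets of these subtrees have the same total weight. After removing common members, the sets are disjoint and one of them is nonempty. Delete the subtrees in that set, and double all multiplicities in the other. The collection stays connected, keeps its weight, and has fewer cycles. This is a contradiction.

Cycles through a common vertex are pairwise adjacent, so they occupy at most two levels. Let $f_0$ count the path and one copy of each cycle. Then $f_0\le2\lambda+1$.

*The remainder.* The remaining copies of the cycles form a nonnegative circulation within the support of this base flow. Among all nonnegative integer circulations of the same weight within that support, choose one, $h$, with minimal support.

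View the support of $h$ as an undirected multigraph. We claim that it has at most $\lambda$ pairwise edge-disjoint cycles. Each undirected cycle gives a circulation with entries in $\{0,\pm1\}$. For edge-disjoint cycles, the absolute values of the weights of these circulations sum to at most $\omega$. Given more than $\lambda$ of them, two subset sums would coincide. This would give a nonzero circulation $z$ of weight zero with entries in $\{0,\pm1\}$. Adding a suitable integer multiple of $z$ to $h$ would shrink the support while keeping $h$ nonnegative, a contradiction.

Now scan the columns from left to right. Whenever the columns since the last deletion contain an undirected cycle of the support, delete the current column. The cycles found are disjoint, so at most $\lambda$ columns are deleted. What remains is a forest. Hence the cycle rank $\rho$ of the support is at most $2N\lambda$.

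Decompose $h$ by repeatedly subtracting the largest possible multiple of a simple directed cycle. Each subtraction removes an edge from the support, so the cycles used are linearly independent. There are therefore at most $\rho$ of them. Their indicator functions are the $f_l$ of this phase.

In the support of $h$, suppress all vertices of indegree and outdegree one, leaving a loop for each component that is a single cycle. The cycle rank is unchanged, and all other components have minimum degree at least three. So at most $3\rho$ edges remain. Every $f_l$ is constant along the path represented by each of these edges. This phase thus contributes at most $6N\lambda$ nonzero vectors to assertion 3.

Finally, combine the phases. The resulting $f_0$ counts the edges of a run. Ordering the vertices by first visit in that run, with unvisited vertices last, gives (A3). ∎

### 6.2 Reading an annotation from left to right

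Fix $k$ and the phases $j(l)$, and add a blank column at each end of the tape. A *window* describes three consecutive columns by giving:

- their tape symbols;
- a vector in $\mathbb N^{k+1}$ for each edge whose source is in one of them;
- a linear order on their vertices.

A window is *valid* if the following hold.

- Its middle column is not blank.
- Its left column is blank exactly when the middle symbol is $\vdash$, and its right column is blank exactly when the middle symbol is $\dashv$.
- Conditions (A1)–(A3) hold at the vertices of the middle column and at their outgoing edges.

The last condition can be checked within the window, since every edge incident with the middle column has its source in the window.

A *chain* is a sequence of valid windows in which the last two columns of each window, with their data and induced order, are the first two columns of the next. It is *complete* if its first middle symbol is $\vdash$ and its last is $\dashv$.

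Every annotated word gives a complete chain. Conversely, every complete chain gives an annotated word. The symbols and vectors agree on overlaps. The orders can be merged from left to right, because two linear orders that agree on the intersection of their domains have a common linear extension.

A *scheme* is a complete chain $\pi$ together with closed chains $\pi_1,\dots,\pi_m$, each passing through a window of $\pi$. For $x\in\mathbb N^m$, insert $x_i$ copies of each $\pi_i$ into $\pi$. This gives an annotated word $w_x$.

Let $b_j(x)$ be the weight of $f_0$ in phase $j$ on $w_x$, and let $c_l(x)$ be the weight of $f_l$. Charge each edge to the window whose middle column contains its source. These weights then depend only on how often each window occurs, so $b_j$ and $c_l$ are nonnegative forms. Put $C_j=(c_l)_{j(l)=j}$. By Euler's theorem as above,
$$\text{if }(x,W)\text{ is feasible, then }w_x\text{ has a run of value }W.\tag{8}$$

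**Lemma 9.** *Suppose that $w$ has a run of value $W^*$, where $|w|$ and all $W_j^*$ are less than $2^\lambda$. Then there are $H=(N\lambda)^{O(N)}$ and a scheme such that:*

1. *the scheme has description length at most $H$;*
2. *$\|b_j\|+\sum_{c\in C_j}\|c\|\le H$ for all $j$;*
3. *$(x^*,W^*)$ is feasible for some $x^*$ with $\|x^*\|_1\le|w|$.*

*Proof.* Take the annotation from Lemma 8. Its edges carry at most $(2\lambda+2)(6N^2\lambda+1)$ distinct vectors. A window contains at most $3N$ vectors and an order on at most $3N$ vertices. So the number $S$ of distinct windows in its chain is $(N\lambda)^{O(N)}$.

Regard the chain as a walk in a directed graph on these $S$ windows. Mark the first occurrence of each window. The last window of the chain is marked, since it occurs only once. Erase loops between consecutive marks. This leaves a complete chain $\pi$ of length at most $S^2$ that contains all $S$ windows.

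The erased loops form a nonnegative circulation on a graph with at most $S^2$ edges. Decompose it greedily into $m\le S^2$ simple cycles $\pi_i$ with multiplicities $x_i^*$.

The chain of $w_{x^*}$ has the same multiset of windows as the original chain. Hence each $f_l$ has the same weight in each phase, and $(x^*,W^*)$ is feasible. The two end windows lie on no cycle, so $\|x^*\|_1\le|w|$.

The scheme has at most $S^2+S^3$ windows. Each contributes at most $N(2\lambda+1)2^N$ to the weight of each of the $k+1$ functions. This gives assertions 1 and 2. ∎

## 7. Proofs of the main theorems

### The witness bound

Choose a word $w$ and an accepting run on it, of value $W^*$, minimising
$$\Lambda=\max(2,|w|,W_1^*,\dots,W_r^*).$$
Put $\lambda=\lfloor\log_2\Lambda\rfloor+1$. Apply Lemma 9, taking $H=(N\lambda)^{O(N)}$ large enough that also $H\ge\max(\lambda,2^N)$.

Then $\|x^*\|_1\le2^H$, and the acceptance equations have height at most $H$. Proposition 7 gives a feasible $(x,W)$ that satisfies these equations and has entries at most $H^{2^{\mathrm{poly}(r)}}$.

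By (8), $w_x$ has an accepting run of value $W$. Moreover $|w_x|\le H(1+\|x\|_\infty)$. Minimality gives $\Lambda\le H^{2^{\mathrm{poly}(r)}}$, and hence
$$\lambda\le 2^{\mathrm{poly}(r)}\,N\log(N\lambda).$$
An inequality $\lambda\le C\log(N\lambda)$ with $C\ge2$ implies $\lambda=O(C\log(CN))$. Therefore $\lambda\le2^{\mathrm{poly}(r)}N\log N$, as claimed in Theorem 2.

### The NEXPTIME algorithm

With this bound on $\lambda$, the scheme of Lemma 9 has description length $2^{\mathrm{poly}(N)}$. The entries of $x^*$ are less than $2^\lambda$. So are the multiplicities $y_l$, if we put $y_l=0$ whenever $c_l(x^*)=0$.

Guess a scheme and these numbers in binary. Check that the windows are valid and form a scheme, compute $W$, and check the acceptance equations. This takes exponential time, and it is sound by (8).

### The PSPACE algorithm for fixed $r$

Now $\lambda$ is polynomial in $N$. Delete closed subwalks of weight zero from the witnessing run. Its length becomes at most
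$$\Big(1+\sum_jW_j^*\Big)\,N\,(|w|+2),$$
so its edge counts have polynomially many bits. Together with the order of first visits, these counts form an annotation with $k=0$.

As in [6], guess the complete chain one window at a time, accumulate $W$ in binary, and check the equations at the end. Reject if any number exceeds its bound. This uses nondeterministic polynomial space, and Savitch's theorem completes the proof of Theorem 2. ∎

### The lower bounds

Nonemptiness of the intersection of a list of deterministic finite automata is PSPACE-hard [13]. A two-way automaton can run them one after another without using its counter. This gives PSPACE-hardness for every fixed $r$.

Barros, Cadilhac and Pérez [1, main theorem] prove that satisfiability of existential Presburger arithmetic with divisibility is NEXPTIME-hard under polynomial-time many-one reductions. We reduce from this problem, using the connection between divisibility and two-way counter machines that goes back to [8].

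Write integer variables as differences of natural numbers, expand binary coefficients by doubling, and introduce variables for subterms and absolute values. In polynomial time this gives an equisatisfiable Boolean combination of atoms
$$x=1,\qquad x+y=z,\qquad x\le y,\qquad x\mid y$$
over $\mathbb N$.

The machine checks that its input has the form $a_1^{x_1}\cdots a_s^{x_s}$. It can evaluate any one atom with a constant number of reversals, ending with an empty counter. For $x\mid y$ with $x>0$, it loads $y$ and repeatedly sweeps the block of length $x$, decrementing once per letter. It then checks whether zero is reached at a sweep boundary. The case $x=0$ and the other atoms are immediate.

In short-circuit evaluation of the formula, the next atom occurrence depends only on the current occurrence and its truth value. The machine therefore has polynomial size and makes polynomially many reversals. Its language is nonempty exactly when the formula is satisfiable. This completes the proof of Theorem 1. ∎

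The machines in both reductions are deterministic, so the same completeness results hold for the deterministic machines of [10].
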